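\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\lam}{\lambda}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\conv}{conv}

\title{Minimal valuations, and multipoint Seshadri constants of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the Seshadri constant of every ample line bundle on a fake projective plane at $r$ points, one arbitrary and the others very general, for all $r\neq 2,3,5,6$. We also prove that on every smooth complex projective surface of Picard number one other than $\pp^{2}$, the Seshadri constants at $r\geq 7$ very general points are maximal. The main step is a connectedness argument, which produces a minimal monomial valuation with weights $(1,t)$ for some $t$ between $9/7$ and $7/4$.
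\end{abstract}

\section{Introduction and Preliminaries}\label{sec:intro}

Multipoint Seshadri constants record how singular a curve of given degree can be at several points at once. Let $L$ be an ample line bundle on a smooth complex projective surface $X$. For distinct points $x_{1},\dots,x_{r}\in X$, one sets
\[
\epsilon(L,x_{1},\dots,x_{r})=\inf_{C}\frac{L\cdot C}{\sum_{i}\mult_{x_{i}}(C)},
\]
where $C$ runs over the curves through at least one of the points. Here and below, a \emph{curve} is reduced and irreducible. One always has
\[
\epsilon(L,x_{1},\dots,x_{r})\leq\sqrt{L^{2}/r},
\]
and the constant is called \emph{maximal} when equality holds. General references are \cite{Laz} and \cite{Primer}.

Until recently, maximality was out of reach whenever $\sqrt{L^{2}/r}$ is irrational. The first examples are due to Laface and Ugaglia \cite{LU1}. OpenAI proved Nagata's conjecture \cite{OAI1}, and showed that on any polarized surface the constant at $r$ very general points is maximal for large $r$ \cite{OAI2}. Bruce \cite{Bruce} obtained the threshold $r\geq d^{2}L^{2}$ when $|dL|$ contains a suitable nodal curve, see also Ito \cite{Ito} and Laface--Ugaglia \cite{LU2}. These thresholds grow with the degree of the surface. For few points, Rollenske \cite{Rol} and Cao \cite{Cao} proved maximality on the very general members of certain families, such as surfaces in $\pp^{3}$. They do so by specializing the surface within its family, which cannot be done for a rigid surface.

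The surfaces that motivate this paper are rigid.

\begin{defn}
A smooth complex projective surface is a \emph{fake projective plane} if it has the Betti numbers of $\pp^{2}$ and is not isomorphic to $\pp^{2}$.
\end{defn}

Let $X$ be such a surface, and let $L_{k}$ be an ample line bundle with $L_{k}^{2}=k^{2}$. Using the Toledo invariant, Di Cerbo \cite{DC} proved that $\epsilon(L_{k},x)=k$ at every point $x$. We extend this formula to
\[
\epsilon(L_{k},x,x_{2},\dots,x_{r})=\frac{k}{\sqrt{r}}\qquad\text{for all } r\neq 2,3,5,6,
\]
where $x$ is still arbitrary and $x_{2},\dots,x_{r}$ are very general, see Theorem \ref{main}. At very general points, Pokora and Tutaj-Gasi\'nska \cite{PT} had given lower bounds for these constants. Moreover, the cases $r=4$ and $r\geq 9$ follow by combining \cite{DC} and \cite{OAI1} with the inequality of Biran and Ro\'e \cite{Biran}, \cite{Roe}, which compares $X$ with $\pp^{2}$. That comparison cannot give the values $k/\sqrt{7}$ and $k/\sqrt{8}$, because the constants of $\mathcal{O}_{\pp^{2}}(1)$ at seven and eight points are $3/8$ and $6/17$. The criterion of Bruce would need a nodal curve with $L_{1}\cdot C\leq 2$, and we know of no such curve on any fake projective plane. The four values $r=2,3,5,6$ are not settled here.

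The argument applies far more widely. In Theorem \ref{general} we prove that on \emph{every} surface of Picard number one except $\pp^{2}$, the Seshadri constant at $r$ very general points is maximal as soon as $r\geq 7$. To our knowledge, no threshold independent of the surface was known for this class.

The new ingredient is the existence of a minimal monomial valuation of weights $(1,t)$ with $9/7\leq t\leq 7/4$. We do not exhibit $t$. In Picard number one, different curves obstruct minimality on disjoint open sets of values of $t$. If the whole interval were obstructed, a single curve would therefore be responsible, and by varying the tangent direction we find that there are only three possibilities for that curve. Two of them can be excluded, and the third yields maximality directly. Once $t$ is found, the interpolation method of \cite{OAI2} finishes the proof.

Sections \ref{sec:fpp} and \ref{sec:val} contain what we need about fake projective planes and monomial valuations. Section \ref{sec:int} presents the interpolation method. The minimal valuation is produced in Section \ref{sec:curves}, and Theorems \ref{main} and \ref{general} are proved in Section \ref{sec:final}.

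\subsection{Fake Projective Planes}\label{sec:fpp}

On a surface of Picard number one, every nonzero effective divisor is ample, and any two ample divisors satisfy
\begin{equation}\label{eq:rho}
D\cdot D'=\sqrt{D^{2}}\,\sqrt{D'^{2}}.
\end{equation}
In particular, $D\mapsto\sqrt{D^{2}}$ is additive on effective divisors.

A fake projective plane $X$ has Picard number one, $p_{g}=q=0$, and ample canonical bundle with $K_{X}^{2}=9$. It has an ample line bundle $L_{1}$ with $L_{1}^{2}=1$. Writing $\equiv$ for numerical equivalence, we denote by $L_{k}$ any line bundle with $L_{k}\equiv kL_{1}$, where $k\geq 1$. All ample line bundles are of this form, and $K_{X}\equiv 3L_{1}$. For these facts see \cite[Section 1.1]{DC}. Complex hyperbolic geometry enters our argument through the following result.

\begin{thm}[Di Cerbo, {\cite[Theorem 3.2]{DC}}]\label{dicerbo}
On a fake projective plane, $\epsilon(L_{k},x)=k$ for every point $x$. Equivalently, $\mult_{x}(C)\leq\sqrt{C^{2}}$ for every curve $C$ and every point $x$.
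\end{thm}

We also need a standard observation.

\begin{lem}\label{finite}
A fake projective plane contains at most finitely many curves with $C^{2}=1$.
\end{lem}

\begin{proof}
Such a curve satisfies $C\equiv L_{1}$, so Kodaira vanishing and Riemann--Roch give $h^{0}(4C)=3$. Two independent sections $s,s'$ of $\mathcal{O}_{X}(C)$ would give five independent sections $s^{i}s'^{\,4-i}$ of $\mathcal{O}_{X}(4C)$. Hence $h^{0}(C)=1$. Since $q=0$, only finitely many line bundles are numerically equivalent to $L_{1}$.
\end{proof}

\subsection{Monomial valuations and supraminimal curves}\label{sec:val}

Let $(u,v)$ be local coordinates centered at a point $x$ of a surface. For a real number $t\geq 1$, the monomial valuation of weights $(1,t)$ is
\[
\nu_{t}\Big(\sum c_{ij}u^{i}v^{j}\Big)=\min\{i+tj : c_{ij}\neq 0\}.
\]
It is evaluated on effective divisors through their local equations. Note that $\nu_{1}=\mult_{x}$.

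Let $\gamma$ be an irreducible curve germ at $x$. Let $p$ and $q$ be the orders of $u$ and $v$ on its normalization, one of which may be infinite. The Newton polygon of an irreducible germ has a single edge, so
\begin{equation}\label{eq:branch}
\nu_{t}(\gamma)=\min\{q,tp\}.
\end{equation}
Substituting a parametrization of $\gamma$ into a germ $g$, we bound their local intersection number:
\begin{equation}\label{eq:local}
(\gamma\cdot g)_{x}\geq e\,\nu_{t}(g)\qquad\text{whenever } e>0,\ p\geq e \text{ and } q\geq et.
\end{equation}
We borrow the following terminology from \cite{DHKRS}.

\begin{defn}
Let $X$ have Picard number one. A curve $C$ is \emph{supraminimal} for $\nu_{t}$ if $\nu_{t}(C)>\sqrt{tC^{2}}$. The valuation $\nu_{t}$ is \emph{minimal} if it has no supraminimal curve.
\end{defn}

By additivity, a minimal $\nu_{t}$ satisfies $\nu_{t}(D)\leq\sqrt{tD^{2}}$ for all effective divisors $D$. Theorem \ref{dicerbo} says that $\nu_{1}$ is minimal at every point of a fake projective plane.

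\subsection{Interpolation and nodal curves}\label{sec:int}

The ideas of this subsection come from \cite{OAI2} and from the accounts of it in \cite{Ito} and \cite{LU2}. In particular, Proposition \ref{weighted} is a version of \cite[Proposition 8.1]{Ito}, see also \cite[Proposition 1.8]{LU2}. We give full proofs, since we need to allow unequal multiplicities and to keep one point fixed.

Fix a vector $\mm=(m_{1},\dots,m_{r})$ of nonnegative integers, and put $|\mm|=\sum m_{i}$. Let $V$ be a finite dimensional space of holomorphic functions on a connected complex surface $U$.

\begin{defn}
The space $V$ \emph{carries $\mm$ at} the distinct points $p_{1},\dots,p_{r}$ if some nonzero $f\in V$ has $\mult_{p_{i}}(f)\geq m_{i}$ for all $i$. It \emph{carries $\mm$} if it does so at every $r$-tuple of distinct points of $U$.
\end{defn}

The tuples at which $V$ carries $\mm$ are cut out by the minors of a matrix of derivatives. They form an analytic subset of the connected manifold of all tuples of distinct points. So carrying $\mm$ can be tested on any nonempty open subset of $U$, and it makes sense for spaces of germs. It is preserved by changes of coordinates and by enlarging $V$.

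It also passes to limits. Suppose that functions $f_{1,\delta},\dots,f_{n,\delta}$ converge uniformly near $p_{1},\dots,p_{r}$, as $\delta\to 0$, to linearly independent functions $f_{1},\dots,f_{n}$. If the span of the $f_{l,\delta}$ carries $\mm$ at these points for all small $\delta>0$, then so does the span of the $f_{l}$. Indeed, we may normalize the coefficient vectors to have length one and take a convergent subsequence.

Given positive weights for the coordinates of $\C^{2}$, let $\init(f)$ be the sum of the terms of lowest weight of a nonzero germ $f$ at the origin. Let $\init(V)$ be the span of the $\init(f)$ with $0\neq f\in V$.

\begin{lem}\label{initial}
Let $V$ be a finite dimensional space of germs at $0\in\C^{2}$, and let $V'$ be a finite dimensional space of polynomials containing $\init(V)$. Then $V'$ carries $\mm$ in each of the following cases.
\begin{enumerate}
\item[(i)] $V$ carries $\mm$.
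\item[(ii)] $V$ carries $\mm$ at all tuples near $0$ with $p_{1}=0$, and $V'$ is invariant under translations.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be the weights. Choose a basis $f_{1},\dots,f_{n}$ of $V$ adapted to the filtration by lowest weight. The $\init(f_{l})$ are then linearly independent. If $w_{l}$ is the weight of $\init(f_{l})$, the function $\delta^{-w_{l}}f_{l}(\delta^{\alpha}u,\delta^{\beta}v)$ converges to $\init(f_{l})$ uniformly on compact sets. This proves (i). The rescaling fixes the origin, so in case (ii) it shows that $V'$ carries $\mm$ at all tuples with $p_{1}=0$. Every tuple is a translate of one of these.
\end{proof}

For a compact convex polygon $P\subset\R^{2}$, let $V_{P}$ be the span of the functions $u^{i}v^{j}$ on $(\C^{*})^{2}$ with $(i,j)\in P\cap\Z^{2}$. We say that $P$ carries $\mm$ if $V_{P}$ does. This property is invariant under $GL_{2}(\Z)$, which acts by automorphisms of $(\C^{*})^{2}$. Let $P^{\downarrow}$ be the polygon obtained by sliding each vertical chord of $P$ vertically until its lower end lies on the horizontal axis.

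\begin{lem}\label{shake}
If $P$ carries $\mm$, then so does $P^{\downarrow}$.
\end{lem}

\begin{proof}
For each nonempty column of $P\cap\Z^{2}$, list its points as $(i,c_{i}),\dots,(i,c_{i}+n_{i})$. The functions $u^{i}v^{c_{i}}\big((v-1)/\delta\big)^{j}$ with $0\leq j\leq n_{i}$ form a basis of $V_{P}$. After the substitution $v=1+\delta z$ they converge to the monomials $u^{i}z^{j}$, whose exponents lie in $P^{\downarrow}$.
\end{proof}

\begin{lem}\label{triangle}
Let $T$ be a triangle of area $W^{2}/(2r)$ whose projection to the horizontal axis has length $W>0$. If $T$ carries $\mm$, then $|\mm|\leq W$.
\end{lem}

\begin{proof}
The polygon $T^{\downarrow}$ carries $\mm$. It is a triangle with horizontal base of length $W$ and height $W/r$, so its horizontal chord at height $n$ has length $W-rn$. The elements of $V_{T^{\downarrow}}$ are holomorphic on $\C^{*}\times\C$. We may therefore take a nonzero $f\in V_{T^{\downarrow}}$ with multiplicity at least $m_{i}$ at $(u_{i},0)$, where the $u_{i}\in\C^{*}$ are distinct. Let $v^{n}f_{0}(u)$ be the part of $f$ of lowest degree in $v$. The Laurent polynomial $f_{0}$ has at most $W-rn$ zeros in $\C^{*}$, counted with multiplicity, and its order at $u_{i}$ is at least $m_{i}-n$. Hence $|\mm|-rn\leq W-rn$.
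\end{proof}

For real numbers $N>0$ and $0<\sigma<1$, put
\[
Q(N,\sigma)=\conv\{(0,0),\ (\sigma,0),\ (1/N,1/N),\ (0,1-\sigma)\}.
\]

\begin{lem}\label{quad}
Assume that $N\leq r$, that $N\sigma(1-\sigma)\leq 1$, and that
\begin{equation}\label{eq:integer}
N\sigma+\sqrt{Nr}-N\in\Z.
\end{equation}
If $w>0$ and $wQ(N,\sigma)$ carries $\mm$, then $|\mm|\leq w\sqrt{r/N}$.
\end{lem}

\begin{proof}
Since $N\sigma(1-\sigma)\leq 1$, the segment from $(0,0)$ to $(1/N,1/N)$ meets the segment joining the other two points. So it cuts $Q(N,\sigma)$ into two triangles. Apply $(i,j)\mapsto(i-j,j)$, which makes this segment vertical, and then the operation $\downarrow$. The result is the triangle with vertices $(\sigma-1,0)$, $(\sigma,0)$ and $(0,1/N)$, of area $1/(2N)$.

Now apply $(i,j)\mapsto(i+nj,j)$, where $n$ is the integer in \eqref{eq:integer}. The apex acquires abscissa $n/N=\sigma-1+\sqrt{r/N}\geq\sigma$. The horizontal projection of the new triangle thus has length $\sqrt{r/N}$. After scaling by $w$, Lemmas \ref{shake} and \ref{triangle} give the claim.
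\end{proof}

These quadrilaterals arise from nodes in the following way.

\begin{lem}\label{node}
Let $f=(\xi\zeta)^{n}g$ be a germ in coordinates $(\xi,\zeta)$, and suppose that
\[
\ord g(\xi,0)+\ord g(0,\zeta)\leq w-nN.
\]
Give $\xi$ and $\zeta$ the weights $1/\sigma$ and $1/(1-\sigma)$. Then $\init(f)\in V_{wQ(N,\sigma)}$.
\end{lem}

\begin{proof}
Put $M=w-nN\geq 0$ and $Q=Q(N,\sigma)$. Either $\ord g(\xi,0)\leq\sigma M$ or $\ord g(0,\zeta)\leq(1-\sigma)M$, so $\init(g)$ has weight at most $M$. Its exponents lie in $M\conv\{(0,0),(\sigma,0),(0,1-\sigma)\}\subset MQ$. Those of $\init(f)$ then lie in $nN(1/N,1/N)+MQ\subset wQ$.
\end{proof}

For $t,d>0$, let $\Delta(t,d)$ be the triangle $\{(i,j)\in\R^{2} : i,j\geq 0,\ i+tj\leq d\}$.

\begin{prop}\label{weighted}
Assume that $9/r\leq t\leq r/4$. If $\Delta(t,d)$ carries $\mm$, then $|\mm|\leq d\sqrt{r/t}$.
\end{prop}

\begin{proof}
Give $u$ and $v$ the degrees $1$ and $t$, so that $V_{\Delta(t,d)}$ consists of the polynomials of degree at most $d$. The nodal cubic $h=v^{2}-u^{2}-u^{3}$ has degree $c=\max\{2t,3\}$. Put $N=c^{2}/t=\max\{4t,9/t\}$ and $w=cd/t$, so that $6\leq N\leq r$. Choose $\sigma\in(0,1/N]$ satisfying \eqref{eq:integer}, and analytic coordinates at the origin in which $h=\xi\zeta$.

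Write a nonzero $f\in V_{\Delta(t,d)}$ as $h^{n}g$ with $h\nmid g$. Then $g$ has degree at most $d-nc$. Since $2i+3j\leq(c/t)(i+tj)$, the nonzero polynomial $g(s^{2}-1,s^{3}-s)$ has degree in $s$ at most
\[
(c/t)(d-nc)=w-nN.
\]
Its orders at $s=\pm1$ are the orders of $g$ along the two branches of the node. Thus Lemma \ref{node} applies to $f$, and $wQ(N,\sigma)$ carries $\mm$ by Lemma \ref{initial}(i). Lemma \ref{quad} gives $|\mm|\leq w\sqrt{r/N}=d\sqrt{r/t}$.
\end{proof}

\section{Curves on surfaces of Picard number one}\label{sec:curves}

Throughout this section, $X$ is a smooth complex projective surface of Picard number one. We look for a minimal valuation to which Proposition \ref{weighted} applies with $r=7$. Accordingly, we put
\[
a=\frac{9}{7},\qquad b=\frac{7}{4}.
\]
Our starting point is that a valuation has at most one supraminimal curve. This is known, see \cite[Section 5]{DHKRS} for the plane and \cite{GMMM} for other surfaces. We use it in the following form.

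\begin{lem}\label{connected}
Fix local coordinates at $x\in X$. If no $\nu_{t}$ with $t\in[a,b]$ is minimal, then a single curve is supraminimal for all of them.
\end{lem}

\begin{proof}
Let $C\neq C'$ be curves. Apply \eqref{eq:local} to each branch $\gamma$ of $C$ at $x$, with $e=\min\{p,q/t\}=\nu_{t}(\gamma)/t$. Summing, we get $C\cdot C'\geq\nu_{t}(C)\nu_{t}(C')/t$. By \eqref{eq:rho}, the two curves cannot both be supraminimal for $\nu_{t}$. The sets
\[
\{t\in[a,b] : \nu_{t}(C)>\sqrt{tC^{2}}\}
\]
are therefore pairwise disjoint. They are open in $[a,b]$, and by assumption they cover it. As $[a,b]$ is connected, one of them is the whole interval.
\end{proof}

Next we let this curve move, and differentiate as in Ein--Lazarsfeld \cite{EL} and Xu \cite{Xu}. Recall that the tangent space to the Hilbert scheme of $X$ at a curve $C$ is $H^{0}(C,\mathcal{O}_{C}(C))$. If $F$ is a local equation of a family of curves through $C$, then a tangent vector $\partial$ to the base corresponds to the section given locally by $\partial F|_{C}$.

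Fix algebraic local coordinates $(u,v)$ at $x$. For $\lam\in\C$, let $\nu_{\lam,t}$ be the valuation of weights $(1,t)$ in the coordinates $(u,v-\lam u)$.

\begin{prop}\label{moving}
Assume that
\begin{equation}\label{eq:hyp}
\mult_{x}(C)^{2}\leq\tfrac{7}{4}\,C^{2}\quad\text{for every curve } C,
\end{equation}
and that no $\nu_{\lam,t}$ with $\lam\in\C$ and $t\in[a,b]$ is minimal. Then there are curves $C_{\lam}$, indexed by a disc in $\C$, with the following properties. The number $N=C_{\lam}^{2}$ and the function $\mu(t)=\nu_{\lam,t}(C_{\lam})$ on $[1,b]$ do not depend on $\lam$. We have $\mu(t)^{2}>Nt$ on $[a,b]$. Finally, if $m=\mu(1)$ and $J=\mu'$, then
\begin{equation}\label{eq:key}
N\geq m^{2}+\int_{1}^{b}J(t)\big(J(t)-1\big)\,dt.
\end{equation}
\end{prop}

\begin{proof}
For each $\lam\in\C$, Lemma \ref{connected} gives a curve $C$ which is supraminimal for all $\nu_{\lam,t}$ with $t\in[a,b]$. The function $t\mapsto\nu_{\lam,t}(C)$ on $[1,b]$ is the minimum of finitely many functions $i+tj$ with $i,j\in\Z_{\geq 0}$, so there are countably many possibilities for it. Also, the curves on $X$ are parametrized by countably many irreducible locally closed subvarieties of the Hilbert scheme. Hence there are such a subvariety $H$, whose members have self-intersection $N$, and a function $\mu$ with $\mu(t)^{2}>Nt$ on $[a,b]$, for which
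\[
Z=\{(C,\lam)\in H\times\C : \nu_{\lam,t}(C)=\mu(t)\text{ for all } t\in[1,b]\}
\]
has infinite image in $\C$. The set $Z$ is constructible, since membership depends only on which Taylor coefficients of order at most $\mu(b)$ vanish. So $Z$ contains an irreducible locally closed curve $Z_{0}$ dominating $\C$.

Suppose that the projection $Z_{0}\to H$ is constant, with value $C$. For all but finitely many $\lam$, the line $v=\lam u$ is not tangent to $C$ at $x$, and then $\nu_{\lam,b}(C)=\mult_{x}(C)$. Thus $\mult_{x}(C)^{2}=\mu(b)^{2}>bN$, contrary to \eqref{eq:hyp}. So the projection is not constant. Near a general point of $Z_{0}$ we obtain a holomorphic family $C_{\lam}$ whose derivative is a nonzero section of $\mathcal{O}_{C_{\lam}}(C_{\lam})$.

Let $F(u,v,\lam)$ be a local equation of this family near $x$, and put $G(u,z,\lam)=F(u,z+\lam u,\lam)$. In the coordinates $(u,z)$ we have
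\[
\partial_{\lam}F=\partial_{\lam}G-u\,\partial_{z}G.
\]
Fix $t\in[1,b]$. If $i+tj<\mu(t)$, the coefficient of $u^{i}z^{j}$ in $G$ vanishes for all $\lam$, and hence so does its coefficient in $\partial_{\lam}G$. The operator $u\,\partial_{z}$ lowers weights by $t-1$. Therefore
\begin{equation}\label{eq:loss}
\nu_{\lam,t}(\partial_{\lam}F)\geq\mu(t)-(t-1).
\end{equation}

Now fix $\lam$. For a branch $\gamma$ of $C_{\lam}$ at $x$, on which $u$ and $z$ have orders $p$ and $q$, put $e_{\gamma}=\min\{p,q\}$. Let $\tau_{\gamma}$ be the point of $[1,b]$ nearest to $q/p\in[0,\infty]$. Then $p\geq e_{\gamma}$ and $q\geq e_{\gamma}\tau_{\gamma}$. By \eqref{eq:branch}, on $[1,b]$ we have
\[
\mu(t)=\sum_{\gamma}e_{\gamma}\min\{t,\tau_{\gamma}\},\qquad m=\sum_{\gamma}e_{\gamma},\qquad J(t)=\sum_{\tau_{\gamma}>t}e_{\gamma},
\]
the last equality holding away from finitely many points. A nonzero section of $\mathcal{O}_{C_{\lam}}(C_{\lam})$ has $N$ zeros on the normalization of $C_{\lam}$. So \eqref{eq:local} and \eqref{eq:loss} give
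\begin{align*}
N&\geq\sum_{\gamma}(\gamma\cdot\partial_{\lam}F)_{x}\geq\sum_{\gamma}e_{\gamma}\big(\mu(\tau_{\gamma})-(\tau_{\gamma}-1)\big)\\
&=\sum_{\gamma,\gamma'}e_{\gamma}e_{\gamma'}\min\{\tau_{\gamma},\tau_{\gamma'}\}-\sum_{\gamma}e_{\gamma}(\tau_{\gamma}-1).
\end{align*}
In the last line, the first sum equals $m^{2}+\int_{1}^{b}J^{2}$ and the second equals $\int_{1}^{b}J$.
\end{proof}

The interval $[a,b]$ is long enough for \eqref{eq:key} to determine both $N$ and the singularity of $C_{\lam}$.

\begin{prop}\label{three}
In the situation of Proposition \ref{moving}, one of the following holds for all $\lam$ in the disc.
\begin{enumerate}
\item[(I)] $C_{\lam}^{2}=1$, and $C_{\lam}$ is smooth at $x$ with tangent $v=\lam u$.
\item[(II)] $C_{\lam}^{2}=4$, and $C_{\lam}$ has an ordinary node at $x$.
\item[(III)] $C_{\lam}^{2}=5$, and $C_{\lam}$ has an ordinary cusp at $x$ with tangent $v=\lam u$.
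\end{enumerate}
\end{prop}

\begin{proof}
Put $A=\mu(a)$ and $B=\mu(b)$. The step function $J$ is nonincreasing, with integer values between $0$ and $m$, so $A\leq am$. Together with $A^{2}>aN$ and \eqref{eq:key}, this gives
\begin{equation}\label{eq:range}
m^{2}\leq N<\tfrac{9}{7}m^{2}.
\end{equation}

Suppose that $m\geq 3$. We first bound $N$. By the Cauchy--Schwarz inequality,
\[
m^{2}+\int_{1}^{a}J^{2}\geq m^{2}+\frac{(A-m)^{2}}{a-1}\geq\frac{A^{2}}{a},\qquad\int_{a}^{b}J^{2}\geq\frac{(B-A)^{2}}{b-a}.
\]
Moreover $\int_{1}^{b}J=B-m\leq B-A/a$. So \eqref{eq:key} implies
\[
N\geq\Phi(A,B):=\tfrac{7}{9}A^{2}+\tfrac{28}{13}(B-A)^{2}-B+\tfrac{7}{9}A.
\]
Put $h=\sqrt{N/7}>1$. Supraminimality at $a$ and $b$ means that $A>3h$ and $B>7h/2$. The function $\Phi$ is convex. Its partial derivatives at $(3h,7h/2)$ are $\frac{14}{3}h-\frac{28}{13}h+\frac{7}{9}$ and $\frac{28}{13}h-1$, and both are positive. Hence
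\[
N\geq\Phi(3h,7h/2)=N+\tfrac{7}{13}h^{2}-\tfrac{7}{6}h.
\]
It follows that $h\leq 13/6$. Thus $N\leq 32$ and $m\leq 5$.

We now use integrality. For any integer $c$ we have $(J-c)(J-c-1)\geq 0$, that is, $J(J-1)\geq 2cJ-c(c+1)$. Insert this in \eqref{eq:key}, with an integer $c$ on $[1,a]$ and an integer $c'$ on $[a,b]$. We get
\[
N\geq m^{2}+2c(A-m)-\tfrac{2}{7}c(c+1)+2c'(B-A)-\tfrac{13}{28}c'(c'+1).
\]
Take $(c,c')=(2,1),(3,1),(4,2)$ for $m=3,4,5$ respectively. The inequality becomes $14N\geq R$, where
\[
R=\begin{cases}
4(7A)+7(4B)-79 & \text{if } m=3,\\
8(7A)+7(4B)-173 & \text{if } m=4,\\
8(7A)+14(4B)-329 & \text{if } m=5.
\end{cases}
\]
Here $7A$ and $4B$ are integers, with $(7A)^{2}>63N$ and $(4B)^{2}>28N$. The table lists the resulting lower bounds for every $N$ allowed by \eqref{eq:range}.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{r|ccc|ccccc|cccccccc}
m & \multicolumn{3}{c|}{3} & \multicolumn{5}{c|}{4} & \multicolumn{8}{c}{5}\\ \hline
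N & 9&10&11 & 16&17&18&19&20 & 25&26&27&28&29&30&31&32\\
7A\geq & 24&26&27 & 32&33&34&35&36 & 40&41&42&43&43&44&45&45\\
4B\geq & 16&17&18 & 22&22&23&24&24 & 27&27&28&29&29&29&30&30\\ \hline
R-14N\geq & 3&4&1 & 13&7&8&9&3 & 19&13&21&29&15&9&17&3
\end{array}
\]
In every column $R>14N$, which is a contradiction. We conclude that $m\leq 2$.

Write the equation of $C_{\lam}$ in the coordinates $u$ and $z=v-\lam u$. Let $J_{0}$ be the value of $J$ just to the right of $1$. It is the least exponent of $z$ among the terms of degree $m$. Since $B^{2}>bN>m^{2}$, the function $\mu$ is not constant, so $J_{0}\geq 1$.

If $m=1$, then $N=1$ by \eqref{eq:range}, the linear term is a multiple of $z$, and we are in case (I).

If $m=2$, then $N$ is $4$ or $5$. Suppose first that $J_{0}=1$. The quadratic part is $z(\alpha u+\beta z)$ with $\alpha\neq 0$, so $x$ is an ordinary node. Also $A\leq 1+a$, whence $N<(1+a)^{2}/a=256/63$. This is case (II).

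Suppose finally that $J_{0}=2$. The quadratic part is a multiple of $z^{2}$ and all other terms have degree at least three, so $J=2$ on $(1,3/2)$. Then \eqref{eq:key} forces $N=5$, and $J\leq 1$ on $(3/2,b)$. Thus some monomial other than $z^{2}$ occurs and has weight $3$ at $t=3/2$. It can only be $u^{3}$, and we are in case (III).
\end{proof}

On a fake projective plane, two of these cases are excluded at every point.

\begin{cor}\label{fpp}
Let $x$ be any point of a fake projective plane. Either some $\nu_{\lam,t}$ with $t\in[a,b]$ is minimal, or there is a curve $C$ with $C^{2}=4$ and an ordinary node at $x$.
\end{cor}

\begin{proof}
Theorem \ref{dicerbo} gives \eqref{eq:hyp}. Case (I) of Proposition \ref{three} contradicts Lemma \ref{finite}. Case (III) is impossible because every self-intersection number is a square.
\end{proof}

On other surfaces the same conclusion holds at a very general point. The counting argument below is that of \cite{EL}, \cite{Xu} and \cite{KSS}.

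\begin{prop}\label{verygeneral}
Assume that $X\not\cong\pp^{2}$, and let $x\in X$ be very general. Either some $\nu_{\lam,t}$ with $t\in[a,b]$ is minimal, or there is a curve $C$ with $C^{2}=4$ and an ordinary node at $x$.
\end{prop}

\begin{proof}
Let $S$ be a subvariety of dimension $n\geq 2$ of the Hilbert scheme, parametrizing curves. Let $C$ be a general member, with normalization $\overline{C}$. Suppose that the sections of $\mathcal{O}_{C}(C)$ given by the tangent space of $S$ all vanish on a fixed effective divisor of degree $c$ on $\overline{C}$. Then $\overline{C}$ has a line bundle of degree $C^{2}-c$ with $n$ independent sections. So $C^{2}-c\geq n-1$, and equality forces $\overline{C}$ to be rational. In that case $X$ would be uniruled, but the only uniruled smooth surface of Picard number one is $\pp^{2}$. Hence
\begin{equation}\label{eq:count}
C^{2}\geq c+n.
\end{equation}
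We apply this three times. Since $x$ is very general, it suffices each time to consider curves from a single component of the Hilbert scheme.

First, fix $m\geq 2$, and suppose that the pairs $(C,y)$ with $\mult_{y}(C)=m$ dominate $X$. A curve has finitely many singular points, so we obtain a family $S$ with $n\geq 2$. Near a general member, $y$ can be chosen to depend holomorphically on $C$. The derivatives of the local equation with respect to the parameters have multiplicity at least $m-1$ at $y$. So we may take $c=m(m-1)$, and \eqref{eq:count} gives $C^{2}\geq m^{2}-m+2\geq\frac{4}{7}m^{2}$. For $m\leq 1$ the inequality $C^{2}\geq\frac{4}{7}m^{2}$ is trivial. Thus \eqref{eq:hyp} holds at a very general point.

Second, consider the triples $(C,y,\ell)$ such that $C^{2}=1$ and $C$ is smooth at $y$ with tangent $\ell$. Suppose that they dominate the threefold $\pp(T_{X})$ of tangent directions. Each curve accounts for a one dimensional set of triples, so the curves form a family with $n\geq 2$. This contradicts \eqref{eq:count} with $c=0$.

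Third, consider the triples $(C,y,\ell)$ such that $C^{2}=5$ and $C$ has an ordinary cusp at $y$ with tangent $\ell$. If they dominate $\pp(T_{X})$, the curves form a family with $n\geq 3$. Near a general member, choose coordinates $(u,z)$ depending holomorphically on $C$, centered at the cusp, and with $z=0$ as its tangent. The local equation of the family lies in the ideal $(z^{2},zu^{2},u^{3})$. Its derivatives with respect to the parameters therefore lie in $(z,u^{2})$. Since $u$ and $z$ have orders $2$ and $3$ on $\overline{C}$, we may take $c=3$. Then \eqref{eq:count} reads $5\geq 6$, which is absurd.

So in the last two cases, the image of the triples in $\pp(T_{X})$ has dimension at most two, and its fiber over a general point of $X$ is finite. This excludes cases (I) and (III) of Proposition \ref{three}.
\end{proof}

\section{Multipoint Seshadri constants of fake projective planes}\label{sec:final}

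We now combine Sections \ref{sec:int} and \ref{sec:curves}. The first proposition shows that both alternatives in Corollary \ref{fpp} and Proposition \ref{verygeneral} lead to maximality. Its case (c) is the nodal criterion of \cite{OAI2}, \cite{Bruce} and \cite{Ito}, adapted so that the node itself is one of the $r$ points.

\begin{prop}\label{criterion}
Let $L$ be an ample line bundle on a smooth complex projective surface $X$ of Picard number one, and let $x\in X$. Assume one of the following.
\begin{enumerate}
\item[(a)] The valuation $\mult_{x}$ is minimal, and $r$ is a square.
\item[(b)] In some local coordinates at $x$, the valuation $\nu_{t}$ is minimal for some $t\geq 1$ with $9/r\leq t\leq r/4$.
\item[(c)] Some curve $C$ with $C^{2}=4$ has an ordinary node at $x$, and $r\geq 4$.
\end{enumerate}
Then $\epsilon(L,x,x_{2},\dots,x_{r})=\sqrt{L^{2}/r}$ for very general $(x_{2},\dots,x_{r})\in X^{r-1}$.
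\end{prop}

\begin{proof}
Put $x_{1}=x$. For an integer $l\geq 1$ and a vector $\mm$, let $Z(l,\mm)$ be the set of tuples $(x_{2},\dots,x_{r})$ of distinct points of $X\setminus\{x\}$ such that some member of $|lL|$ has multiplicity at least $m_{i}$ at $x_{i}$ for $i=1,\dots,r$. It is Zariski closed in the space of all such tuples. We claim that if $Z(l,\mm)$ is the whole space, then
\begin{equation}\label{eq:claim}
|\mm|\leq l\sqrt{rL^{2}}.
\end{equation}
Trivialize $L$ near $x$ and regard $V=H^{0}(X,lL)$ as a space of germs. By assumption, $V$ carries $\mm$ at all tuples near $x$ whose first point is $x$.

In cases (a) and (b), use the weights $(1,t)$, with $t=1$ in case (a). Minimality gives $\init(V)\subset V_{\Delta(t,d)}$, where $d=l\sqrt{tL^{2}}$. The space $V_{\Delta(t,d)}$ is invariant under translations, so $\Delta(t,d)$ carries $\mm$ by Lemma \ref{initial}(ii). In case (b), Proposition \ref{weighted} gives \eqref{eq:claim}. In case (a), the unimodular map $(i,j)\mapsto(i+\sqrt{r}\,j,j)$ takes $\Delta(1,d)$ to a triangle of area $d^{2}/2$ whose horizontal projection has length $d\sqrt{r}$. Lemma \ref{triangle} then gives \eqref{eq:claim}.

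In case (c), choose coordinates in which $C$ is given by $\xi\zeta=0$. Put $N=4$ and $w=lL\cdot C=2l\sqrt{L^{2}}$, and choose $\sigma\in[1/4,1/2)$ satisfying \eqref{eq:integer}. Note that $4\sigma(1-\sigma)\leq 1$. A member of $|lL|$ can be written as $nC+D$, where $D$ is effective and does not contain $C$, and then
\[
(D\cdot C)_{x}\leq D\cdot C=w-4n.
\]
By Lemma \ref{node}, for the weights used there, we have $\init(V)\subset V_{wQ(4,\sigma)}$. Both $\sigma$ and $1-\sigma$ are at least $1/4$. So whenever $wQ(4,\sigma)$ contains $(i,j)$, it contains all $(i',j')$ with $0\leq i'\leq i$ and $0\leq j'\leq j$. Thus $V_{wQ(4,\sigma)}$ is invariant under translations. Lemmas \ref{initial}(ii) and \ref{quad} give $|\mm|\leq w\sqrt{r/4}$, which is \eqref{eq:claim}.

Now choose $(x_{2},\dots,x_{r})$ outside the countably many proper closed sets $Z(l,\mm)$ for which \eqref{eq:claim} fails. Suppose that the Seshadri constant is not maximal. Then there is a curve $\Gamma\equiv cL$, with $c$ rational, such that $\sum_{i}\mult_{x_{i}}(\Gamma)>c\sqrt{rL^{2}}$. This inequality persists with $c$ replaced by some rational number $c'>c$. For large and divisible $n$, the divisor $n(c'L-\Gamma)$ is very ample. Adding $n\Gamma$ to a member of its linear system, we obtain a member of $|nc'L|$ whose multiplicities violate \eqref{eq:claim}. This contradicts the choice of the points.
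\end{proof}

Our main result follows. For $r=1$ it is the statement of Theorem \ref{dicerbo}.

\begin{thm}\label{main}
Let $X$ be a fake projective plane, let $L_{k}$ be ample with $L_{k}^{2}=k^{2}$, and let $r$ be a positive integer different from $2$, $3$, $5$ and $6$. For every $x\in X$ and very general $(x_{2},\dots,x_{r})\in X^{r-1}$, we have
\[
\epsilon(L_{k},x,x_{2},\dots,x_{r})=\frac{k}{\sqrt{r}}.
\]
\end{thm}

\begin{proof}
For $r=1$ and $r=4$, Theorem \ref{dicerbo} shows that case (a) of Proposition \ref{criterion} applies. For $r\geq 7$ we have $[9/7,7/4]\subset[9/r,r/4]$, so by Corollary \ref{fpp} either case (b) or case (c) applies.
\end{proof}

If the first point is also very general, the only hypothesis needed is on the Picard number.

\begin{thm}\label{general}
Let $X$ be a smooth complex projective surface of Picard number one, not isomorphic to $\pp^{2}$, and let $L$ be an ample line bundle on $X$. For every $r\geq 7$ and very general $(x_{1},\dots,x_{r})\in X^{r}$, we have
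\[
\epsilon(L,x_{1},\dots,x_{r})=\sqrt{L^{2}/r}.
\]
\end{thm}

\begin{proof}
By Propositions \ref{verygeneral} and \ref{criterion}, the constant is maximal at some tuple of $r$ distinct points. Write $\pi$ for the blow-up of $X$ at a tuple, and $E_{i}$ for the exceptional curves. For each rational number $s$ with $0<s<\sqrt{L^{2}/r}$, the class $\pi^{*}L-s\sum E_{i}$ is ample at the tuple just found, by the Nakai--Moishezon criterion. Ampleness is Zariski open in families \cite[Theorem 1.2.17]{Laz}. So all these classes are ample at a very general tuple, and the constant is maximal there.
\end{proof}

The exclusion of $\pp^{2}$ is necessary for $r=7$ and $r=8$. Its lines realize case (I) of Proposition \ref{three}.

We record two consequences of Theorem \ref{main}.

\begin{cor}\label{canonical}
With $X$, $r$ and the points as in Theorem \ref{main}, we have $\epsilon(K_{X},x,x_{2},\dots,x_{r})=3/\sqrt{r}$.
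\end{cor}

\begin{proof}
This is the case $k=3$.
\end{proof}

Blowing up seven or eight general points of $\pp^{2}$ gives a del Pezzo surface, whose nef cone is rational polyhedral. Fake projective planes behave differently.

\begin{cor}\label{cone}
Let $\pi:Y\to X$ be the blow-up of a fake projective plane at $r\geq 7$ points, of which one is arbitrary and the others are very general. Then the nef cone of $Y$ has an irrational extremal ray.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the first seven points. It shows that
\[
D=\sqrt{7}\,\pi^{*}L_{1}-E_{1}-\dots-E_{7}
\]
is nef, and clearly $D^{2}=0$. If $D=D'+D''$ with $D'$ and $D''$ nef, then $D\cdot D'=0$, and the Hodge index theorem shows that $D'$ is proportional to $D$. So $D$ spans an extremal ray, and this ray contains no nonzero rational class.
\end{proof}

We expect Theorem \ref{main} to hold for $r=2,3,5,6$ as well, but the present method does not reach these values. The interval $[9/r,r/4]$ is empty for $r\leq 5$, and for $r=6$ it is the single point $3/2$, so that connectedness gives nothing. By Proposition \ref{criterion}, the case $r=6$ would follow from the minimality of one valuation of weights $(1,3/2)$ centered at $x$.

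\end{document}
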